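\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb,booktabs,enumerate,tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title{McConnell Flipping without PQ-trees:\\
A Short Proof of the Cao--Krawczyk Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cao and Krawczyk proved that a $C_4$-free graph without universal vertices is a
circular-arc graph exactly when McConnell's flipping, applied to some clique, gives an
interval graph that avoids eighteen configurations. Their proof is an induction on a
PQ-tree, and it relies on Gimbel's theorem on end intervals and on normalized models.
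We give a short proof that uses none of these. It reverses segments of one extremal
clique path, and the only result it quotes is that interval graphs have clique paths.
\end{abstract}

\section{Introduction}

Graphs are finite and simple. We write $N_G(x)$ and $N_G[x]$ for the open and closed
neighborhoods of a vertex $x$ in $G$, without the subscript when no confusion can arise.
The vertex $x$ is \emph{universal} if $N[x]=V(G)$, and \emph{simplicial} if $N[x]$ is a
clique. A graph is \emph{$C_4$-free} if it has no induced cycle of length four, and
\emph{chordal} if it has no induced cycle of length four or more.

A \emph{circular-arc model} of $G$ assigns a closed arc of a circle to every vertex, so
that two vertices are adjacent precisely when their arcs meet. The model is \emph{Helly}
if the arcs of each clique have a common point. \emph{Interval models} are defined in the
same way on the real line. Circular-arc graphs, Helly circular-arc graphs, and interval
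graphs are the graphs that have the respective models.

Lekkerkerker and Boland~\cite{lb} listed the minimal graphs that are not interval graphs,
and the corresponding question for circular-arc graphs goes back to the
1960s~\cite{klee}. Francis, Hell, and Stacho~\cite{fhs} described the obstructions by
mutually avoiding walks. Explicit lists are known among split graphs~\cite{part1} and
among chordal graphs~\cite{part3}. These lists were found through McConnell's
\emph{flipping}~\cite{mcconnell}, which replaces each arc through a chosen point by the
rest of the circle and so produces an interval model. The flipped vertices form a clique
$K$. Its combinatorial counterpart is a graph $G^K$ on $V(G)$, which we define in
Section~\ref{sec:flip} for every clique $K$ of a graph $G$ without universal vertices.

An edge $vu$ of $G^K$ with $v\in K$ and $u\notin K$ is \emph{thick} if it is an edge of
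$G$, and \emph{thin} otherwise. We always write its end in $K$ first. To recover $G$ from
an interval model of $G^K$, we must keep $u$ from lying deep inside $v$ whenever $vu$ is
thick. Cao and Krawczyk~\cite{ck} determined what can prevent this. We group their
eighteen configurations into the eleven patterns of Table~\ref{tab:patterns}.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lp{0.72\linewidth}l@{}}
\toprule
& Vertices and edges & Configurations\\
\midrule
$F_1$ & A path $x_1x_2ux_3x_4$; $v$ is adjacent to all other vertices. & (h)\\
$F_2$ & A path $u\cdots z$ on at least three vertices; $y$ is adjacent to $x_0$ and to the
whole path except $z$; $v$ is adjacent to all other vertices. & (o)\\
$F_3$ & A path $u\cdots z$ on at least four vertices; $v$ is adjacent to $x_0$ and to the
whole path except $z$. & (n)\\
$F_4$ & A path $zxvu$; $w$ is adjacent to these four vertices; $v$ is adjacent to $x_0$.
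& (k)\\
$F_5$ & A path $x_1x_2vx_3x_4$; $u$ is adjacent to $v$. & (d)\\
$F_6$ & A path $x_1x_2yx_3x_4$; $u$ is adjacent to $y$; $v$ is adjacent to all other
vertices. & (l)\\
\midrule
$F_7$ & A path $x_1v_1v_2x_2$; both $v_1$ and $v_2$ are adjacent to $x_0,u_1,u_2$; the
vertices $u_1$ and $u_2$ are equal or adjacent. & (j), (q)\\
$F_8$ & A path $x_1u_1u_2x_2$ and a vertex $x_0$; each of $v_1,v_2$ is adjacent to all
other vertices. & (i), (r)\\
$F_9$ & A path $u_1\cdots u_2$ on at least three vertices and a vertex $x_0$; each of
$v_1,v_2$ is adjacent to all other vertices. & (m), (p)\\
$F_{10}$ & Vertices $u_1,u_2$ and an edge $x_1x_2$; $v_1$ is adjacent to all other
vertices except $x_1$; $v_2$ is adjacent to all other vertices except possibly $x_1$.
& (e), (f), (g)\\
$F_{11}$ & Vertices $u_1,u_2,u_3$; each of $v_1,v_2,v_3$ is adjacent to all other
vertices. & (a), (b), (c)\\
\bottomrule
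\end{tabular}
\caption{The patterns. Each has only the edges listed, and in $F_8$--$F_{11}$ some or all
of the $v_i$ may coincide. The letters are those of~\cite[Figure~4]{ck}.}
\label{tab:patterns}
\end{table}

\begin{definition}
The graph $G^K$ \emph{contains a pattern} if it has an induced subgraph as in
Table~\ref{tab:patterns} in which the edge $vu$, or every edge $v_iu_i$, is thick. The
\emph{configurations} are $F_1,\dots,F_6$ and the following special cases of the other
patterns.
\begin{itemize}
\item (j) is $F_7$ with $u_1=u_2$, and (i), (m), (e), (a) are $F_8,F_9,F_{10},F_{11}$ with
all the $v_i$ equal.
\item (q), (r), (p), (c) are $F_7,F_8,F_9,F_{11}$ with all vertices distinct and $v_iu_j$
thin for $i\ne j$.
\item (f) and (g) are $F_{10}$ with $v_1\ne v_2$ and $v_1u_2$ thin, without and with the
edge $v_2x_1$.
\item (b) is $F_{11}$ with $v_1\ne v_2=v_3$ and with $v_1u_3$ and $v_2u_1$ thin.
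\end{itemize}
A clique $K$ is \emph{good} if $G^K$ is an interval graph that contains no configuration.
\end{definition}

Our purpose is a simpler proof of the main theorem of Cao and Krawczyk.

\begin{theorem}[{\cite[Theorem~1.3]{ck}}]\label{thm:main}
Let $G$ be a $C_4$-free graph without universal vertices. Then $G$ is a circular-arc graph
if and only if it has a good clique.
\end{theorem}

Their two variants of the theorem follow from the same lemmas.

\begin{theorem}[{\cite[Theorem~1.4]{ck}}]\label{thm:chordal}
Let $G$ be a chordal graph without universal vertices. Then $G$ is a circular-arc graph if
and only if $N[s]$ is good for every simplicial vertex $s$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.5]{ck}}]\label{thm:helly}
Let $G$ be a $C_4$-free graph without universal vertices. Then $G$ is a Helly circular-arc
graph if and only if all its maximal cliques are good.
\end{theorem}

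The only earlier proof we know of is the original one; the case of split graphs had been
treated by modular decomposition~\cite{part1}. Cao and Krawczyk carry a strengthened
hypothesis up the PQ-tree~\cite{bl} of $G^K$. They analyze P-nodes and Q-nodes separately,
with the help of two structural propositions on PQ-trees and of Gimbel's characterization
of end intervals~\cite{gimbel}. To pass from $G$ to $G^K$ they use the existence of
normalized models~\cite{spinrad,hs}.

We look at a single thick edge $vu$ of a minimal obstruction, chosen so that the interval
of $v$ is shortest. No other edge of the obstruction then has its end in $K$ properly
inside $v$, and this removes the need for a recursion. We try to move $u$ toward an end of
$v$ by reversing a segment of the clique path. Either this succeeds, or one vertex blocks
it on each side, and a pattern can be read off. Normalized models are also unnecessary:
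any model can be flipped, provided that each flipped arc is replaced by the hull of the
intervals of its non-neighbors.

Several ingredients have precedents. The division into a statement on clique paths and a
passage between clique paths and arcs follows~\cite{ck}, and so does our use of
$C_4$-freeness in Lemma~\ref{lem:back}. Reversing a segment is the elementary operation
behind PQ-trees. Rautenbach and Szwarcfiter~\cite{rs} and Joos~\cite{joos} find forbidden
subgraphs in a model with as few nested pairs as possible. Klav\'ik, Otachi, and
\v{S}ejnoha~\cite{kos} determine which nestings a given clique path forces.

\section{McConnell's transformation}\label{sec:flip}

From now on, $G$ has no universal vertex and $K$ is a clique of $G$. As in~\cite{ck},
adjacency in $G^K$ is defined as follows.
\begin{itemize}
\item Vertices $u,u'\notin K$ are adjacent if they are adjacent in $G$.
\item Vertices $v\in K$ and $u\notin K$ are adjacent if $N_G[u]\not\subseteq N_G[v]$.
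\item Vertices $v,v'\in K$ are adjacent if, in $G$, they have a common non-neighbor or lie
on a common induced $4$-cycle.
\end{itemize}
These three rules are instances of one. Put $W(u)=\{u\}$ for $u\notin K$, and
$W(v)=V(G)\setminus N_G[v]$ for $v\in K$. All these sets are nonempty and disjoint from
$K$. Two sets \emph{touch} if they intersect or are joined by an edge of $G$.

\begin{proposition}\label{prop:touch}
Distinct vertices $x,y$ are adjacent in $G^K$ if and only if $W(x)$ and $W(y)$ touch.
Consequently, $N_{G^K}[u]\subseteq N_{G^K}[v]$ for every thin edge $vu$.
\end{proposition}
\begin{proof}
The first assertion restates the definition unless $x,y\in K$ and
$W(x)\cap W(y)=\emptyset$. In that case, $xyww'$ is an induced $4$-cycle of $G$ exactly
when $w\in W(x)$ and $w'\in W(y)$ are adjacent. For the second assertion, a thin edge $vu$
has $W(u)\subseteq W(v)$.
\end{proof}

In an interval model with intervals $I(x)=[\ell(x),r(x)]$, we say that $x$ \emph{starts}
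at $\ell(x)$ and \emph{ends} at $r(x)$. A vertex $y$ \emph{buries} $x$ if
$\ell(y)<\ell(x)$ and $r(x)<r(y)$; this is the double extension of~\cite{ck}. The model
\emph{buries} a thick edge $vu$ if $v$ buries $u$.

\begin{lemma}\label{lem:forth}
Suppose that $K$ is the set of vertices whose arcs contain a given point of a circular-arc
model of $G$. Then $G^K$ has an interval model that buries no thick edge.
\end{lemma}
\begin{proof}
Cut the circle at the point, so that the arc of each $u\notin K$ becomes an interval
$J(u)$. For $v\in K$, let $J(v)$ be the smallest interval containing $J(w)$ for all
$w\in W(v)$. It lies in the complement of the arc of $v$. Hence, for $u\notin K$, we have
$J(u)\subseteq J(v)$ only if $u\in W(v)$, and no thick edge is buried.

It remains to check that $J$ is a model of $G^K$. If $W(x)$ and $W(y)$ touch, then $J(x)$
meets $J(y)$. Conversely, suppose that $J(x)$ meets $J(y)$; say $J(x)$ contains an
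endpoint of $J(y)$. This endpoint lies in $J(u)$ for some $u\in W(y)$, and we show that
$\{u\}$ touches $W(x)$. This is clear if $x\notin K$. If $x\in K$, then either
$J(u)\subseteq J(x)$ and so $u\in W(x)$, or $J(u)$ contains an endpoint of $J(x)$, which
lies in $J(w)$ for some $w\in W(x)$.
\end{proof}

A \emph{clique path} is an ordering $Q_1,\dots,Q_m$ of the maximal cliques of a graph in
which the cliques containing any given vertex are consecutive. Every interval graph has
one~\cite{fg}. We regard it as the interval model in which $\ell(x)$ and $r(x)$ are the
first and last indices $i$ with $x\in Q_i$. In this model, $N[x]\subseteq N[y]$ implies
$I(x)\subseteq I(y)$.

\begin{lemma}\label{lem:back}
If $G$ is $C_4$-free and $G^K$ has a clique path that buries no thick edge, then $G$ has a
circular-arc model in which the arcs of $K$ share a point.
\end{lemma}
\begin{proof}
For $u\notin K$, put $d(u)=|N_G(u)\cap K|/(2|V(G)|)<1/2$ and
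$J(u)=[\ell(u)-d(u),\,r(u)+d(u)]$. These intervals form a model of $G-K$. For $v\in K$,
let $J(v)$ again be the smallest interval containing $J(w)$ for all $w\in W(v)$.

Suppose that $J(u)\subseteq J(v)$ for some $u\in N_G(v)\setminus K$. Let $w,w'\in W(v)$
provide the left and right endpoints of $J(v)$. The edges $vw$ and $vw'$ are thin, so
Proposition~\ref{prop:touch} and integrality give
\[
\ell(v)\le \ell(w)\le \ell(u)\le r(u)\le r(w')\le r(v).
\]
Thus $vu$ is a thick edge. It is not buried, so by symmetry we may assume
$\ell(v)=\ell(w)=\ell(u)$. Then $uw\in E(G)$ and $d(w)\ge d(u)$. Since $v$ is adjacent in
$G$ to $u$ but not to $w$, some $v'\in K$ is adjacent in $G$ to $w$ but not to $u$. Now
$vuwv'$ is an induced $4$-cycle of $G$, a contradiction.

Hence, for $v\in K$ and $u\notin K$, we have $J(u)\subseteq J(v)$ exactly when
$uv\notin E(G)$. Close the line into a circle with a point at infinity. Give each
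$u\notin K$ the arc $J(u)$, and each $v\in K$ the complement of an open interval slightly
larger than $J(v)$.
\end{proof}

The substance of the theorem is the next lemma, which we prove in
Section~\ref{sec:proof}. It does not require $G$ to be $C_4$-free. The equivalence of (i)
and (ii) is~\cite[Lemma~2.5]{ck}.

\begin{lemma}\label{lem:key}
The following are equivalent.
\begin{enumerate}[\rm(i)]
\item The clique $K$ is good.
\item The graph $G^K$ has a clique path that buries no thick edge.
\item The graph $G^K$ has an interval model that buries no thick edge.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In any circular-arc model, the arcs through any point give a good clique, by
Lemmas~\ref{lem:forth} and~\ref{lem:key}. Conversely, a good clique gives a circular-arc
model, by Lemmas~\ref{lem:key} and~\ref{lem:back}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chordal}]
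A chordal graph is $C_4$-free and has a simplicial vertex, so sufficiency follows from
Theorem~\ref{thm:main}. For necessity, take a model of $G$ and add the arc of $s$ to the
arc of each $x\in N(s)$. Since $N[s]\subseteq N[x]$, this is still a model of $G$. A point
of the arc of $s$ now lies in exactly the arcs of $N[s]$, and Lemmas~\ref{lem:forth}
and~\ref{lem:key} apply.
\end{proof}

For Theorem~\ref{thm:helly} only, we use, as~\cite{ck} does, the $C_4$-free case of a
theorem of Joeris et al.~\cite{joeris}. It says that a $C_4$-free circular-arc graph with
no Helly model contains, for some $k\ge3$, a clique $v_1,\dots,v_k$ and pairwise
nonadjacent vertices $w_1,\dots,w_k$ such that the non-neighbors of $w_i$ in this clique
are exactly $v_i$ and $v_{i+1}$, with indices modulo $k$.

\begin{proof}[Proof of Theorem~\ref{thm:helly}]
In a Helly model, every maximal clique consists of the arcs through some point, so it is
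good by Lemmas~\ref{lem:forth} and~\ref{lem:key}. Conversely, let all maximal cliques be
good. Then $G$ is a circular-arc graph. If it has no Helly model, take the vertices
$v_i,w_i$ above and a maximal clique containing all the $v_i$. Lemmas~\ref{lem:key}
and~\ref{lem:back} give a model in which the arcs of the $v_i$ share a point. Cutting
there turns the $w_i$ into $k$ disjoint intervals. The arc of $v_i$ misses only $w_{i-1}$
and $w_i$ among them, so these two are consecutive on the line. This cannot hold for all
$i$ modulo $k$.
\end{proof}

\section{Proof of Lemma~\ref{lem:key}}\label{sec:proof}

Put $H=G^K$. In this section, adjacency always refers to $H$. We first replace
configurations by patterns.

\begin{observation}\label{obs:patterns}
The graph $H$ contains a configuration if and only if it contains a pattern.
\end{observation}
\begin{proof}
Every configuration is a pattern. Conversely, take a pattern that is not a configuration.
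In $F_7$, $F_8$, or $F_9$, some edge $v_iu_j$ with $i\ne j$ is thick; deleting $u_i$ from
$F_7$, or $v_j$ from $F_8$ or $F_9$, leaves (j), (i), or (m). In $F_{10}$, the edge
$v_1u_2$ is thick, and deleting $v_2$ leaves (e). In $F_{11}$, keep a minimal subset of
the $v_i$ that sends a thick edge to every $u_j$. Each kept vertex is the only one with a
thick edge to some $u_j$. After renumbering we have (a), (b), or (c), according as one,
two, or three vertices are kept.
\end{proof}

The implication from (ii) to (iii) is trivial.

\begin{proof}[Proof that (iii) implies (i)]
Take a model that buries no thick edge. Two non-neighbors of a vertex $t$ lie on the same
side of $t$ if
\begin{enumerate}[(R1)]
\item they are adjacent, or
\item they have a common neighbor $v$ such that $vt$ is thick.
\end{enumerate}
Among three pairwise nonadjacent vertices, one has the other two on opposite sides. But
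for each of the following triples, repeated use of the two rules puts any two of its
vertices on the same side of the third:
\[
\begin{array}{lll}
x_1,u,x_4\ \text{ in } F_1,F_5,F_6;\quad & z,u,x_0\ \text{ in } F_2,F_3,F_4; & \\
u_1,u_2,x_0\ \text{ in } F_9; & u_1,u_2,x_1\ \text{ in } F_{10};\quad
& u_1,u_2,u_3\ \text{ in } F_{11}.
\end{array}
\]
For example, in $F_4$, rule (R1) along the paths $zwu$ and $uvx_0$ deals with $t=x_0$ and
$t=z$. For $t=u$, apply (R1) to $z,x$ and (R2) to $x,x_0$.

In $F_7$, say $x_1$ is left of $x_2$. By (R1), the vertices $x_0,u_1,u_2$ lie between
them, with $u_1$ and $u_2$ on the same side of $x_0$. So $u_1$ lies between $x_1$ and
$x_0$, or $u_2$ lies between $x_0$ and $x_2$, contrary to (R2). In $F_8$, the whole path
lies on one side of $x_0$, say the left, and by symmetry $x_1$ is left of $x_2$. Then
$u_2$ lies between $x_1$ and $x_0$, again contrary to (R2). Hence $H$ contains no pattern.
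\end{proof}

The rest of the section proves that (i) implies (ii). Suppose that $H$ is an interval
graph containing no pattern, and yet every clique path buries a thick edge. Let $T$ be a
minimal set of thick edges such that every clique path buries a member of $T$. Choose
$vu\in T$ with $v$ in as few maximal cliques as possible. Then, in every clique path,
\begin{equation}\label{eq:short}
\text{no edge $v'u'\in T$ has } I(v')\subsetneq I(v).
\end{equation}
Call a clique path \emph{feasible} if it buries no edge of $T\setminus\{vu\}$. Feasible
paths exist by the minimality of $T$, and all of them bury $vu$. A feasible path is
\emph{optimal} if the number of vertices that bury $u$ is as small as possible. The
reverse of an optimal path is optimal.

Given an optimal path $Q_1,\dots,Q_m$, let $Y$ be the set of vertices that bury $u$, and
write
\[
I(u)=[a,b],\qquad \bigcap_{y\in Y}I(y)=[p,q].
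\]
Since $v\in Y$, we have $\ell(v)\le p<a\le b<q\le r(v)$. The cliques are maximal, so for
each $i$ we can fix a vertex $s_i$ that starts at $i$ and a vertex $e_i$ that ends at $i$.
Call the optimal path \emph{tidy} if $Q_{a-1}\cap Q_a=Y$.

\begin{claim}\label{cl:tidy}
Every optimal path is tidy or has a tidy reverse.
\end{claim}
\begin{proof}
Otherwise there are $y\in Q_{a-1}\cap Q_a$ and $y'\in Q_b\cap Q_{b+1}$ outside $Y$, so
that $r(y)\le b$ and $\ell(y')\ge a$. If they are nonadjacent, then $v$ and the path
$e_{a-1}\,y\,u\,y'\,s_{b+1}$ form $F_1$. If they are adjacent, then the path
$u\,y'\,s_{b+1}$ forms $F_2$ with $y$, $v$, and $x_0=e_{a-1}$.
\end{proof}

The next three claims concern an arbitrary tidy path. For $b<t\le q$, a vertex $x$
\emph{blocks} $t$ if $a<\ell(x)\le t$ and one of the following holds:
\begin{itemize}
\item $x$ is \emph{crossing}: $r(x)>t$;
\item $x$ is \emph{pinned by $v'$}: $v'x\in T$, $v'\in Y$, and $r(x)=r(v')=t$.
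\end{itemize}
In the second case $t=q$, and $\ell(v')\le\ell(v)$ by~\eqref{eq:short}.

\begin{claim}\label{cl:reverse}
If $b<t\le q$ and no vertex blocks $t$, then reversing the segment $Q_a,\dots,Q_t$ gives a
feasible clique path.
\end{claim}
\begin{proof}
Consider an interval that meets $[a,t]$. If it starts before $a$, then its vertex is in
$Y$, so it contains $[a,t]$. If it ends after $t$, then it also contains $[a,t]$, as
nothing blocks $t$. Thus the reversal reflects the intervals inside $[a,t]$ and leaves all
others unchanged. In particular, it gives a clique path.

Suppose that an edge $v'u'\in T\setminus\{vu\}$ becomes buried. Then $u'$ moves and $v'$
does not, so $I(u')\subsetneq[a,t]\subsetneq I(v')$. Before the reversal, the two vertices
shared an endpoint, which was $a$ or $t$. If it was $t$, then $v'\in Y$ and $u'$ was
pinned by $v'$, which is excluded. Hence $\ell(u')=\ell(v')=a$ and $r(u')<t$, and
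\eqref{eq:short} gives $r(v')>r(v)$. Moreover, $I(s_t)=[t,t]$, because $s_t$ does not
block $t$. Now the path $e_{a-1}\,v\,v'\,s_{r(v)+1}$ forms $F_7$ with $u_1=u$, $u_2=u'$,
and $x_0=s_t$.
\end{proof}

\begin{claim}\label{cl:block}
Some vertex blocks $q$.
\end{claim}
\begin{proof}
Otherwise, reverse $Q_a,\dots,Q_q$. The new path is feasible, and $u$ ends at $q$ in it.
Take $y\in Y$ with $r(y)=q$. The vertex $y$ no longer buries $u$, while $v$ still does, so
$q<r(v)$. By optimality, some $w\notin Y$ now buries $u$. Its interval contains $q$ and
$q+1$ and was not moved. Since $w$ neither blocks $q$ nor belongs to $Y$, it starts at
$a$. In the original clique path we see that the path $u\,w\,s_{q+1}$ forms $F_2$ with
$y$, $v$, and $x_0=e_{a-1}$.
\end{proof}

Among the vertices that block $q$, fix one, $x$, that starts last. For $\ell(v)\le i<a$,
let $H_i$ be the subgraph induced by the vertices that start in $[i+1,q]$. It contains $u$
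and $x$. All its vertices are adjacent to $v$, and none is adjacent to $e_i$.

\begin{claim}\label{cl:connect}
If $u$ and $x$ are connected in $H_i$, then $x$ is crossing, $q<r(v)$, and every $y\in Y$
with $r(y)=q$ starts after $i$.
\end{claim}
\begin{proof}
When $x$ is crossing, put $z=s_{q+1}$ and let $P$ be a shortest path from $u$ to $z$ with
its inner vertices in $H_i$. It exists because $x$ is adjacent to $z$, and it has at least
three vertices. If moreover $q<r(v)$, then any $y\in Y$ with $r(y)=q$ and $\ell(y)\le i$
would form $F_2$ with $P$, $v$, and $x_0=e_i$. So it remains to rule out two situations:
$x$ is pinned by some $v'$, or $x$ is crossing and $q=r(v)$.

First let $x$ be nonadjacent to $u$.
\begin{itemize}
\item If $x$ is pinned, a shortest path from $u$ to $x$ in $H_i$ forms $F_9$ with $v_1=v$,
$v_2=v'$, and $x_0=e_i$.
\item If $x$ is crossing and $P$ has at least four vertices, then $P$ forms $F_3$ with $v$
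and $x_0=e_i$.
\item If $x$ is crossing and $P=uwz$, then the path $zxvu$ forms $F_4$ with $w$ and
$x_0=e_i$.
\end{itemize}

Now let $x$ be adjacent to $u$, so that $a<\ell(x)\le b<q$. We have $I(e_a)=[a,a]$ by
tidiness, and $I(s_q)=[q,q]$ by the choice of $x$. Hence $P'=e_a\,u\,x\,s_q$ is an induced
path, and $e_{a-1}$ has no neighbor on it.
\begin{itemize}
\item If $x$ is pinned, then $P'$ forms $F_8$ with $v_1=v$, $v_2=v'$, and $x_0=e_{a-1}$.
\item If $x$ is crossing and $x\notin K$, then $vx$ is thick by
Proposition~\ref{prop:touch}, since $z\in N[x]\setminus N[v]$. So $P'$ forms $F_8$ with
$v_1=v_2=v$ and $x_0=e_{a-1}$.
\item If $x$ is crossing and $x\in K$, then $xu$ is thick for the same reason, since
$e_a\in N[u]\setminus N[x]$. So the path $e_{a-1}\,v\,x\,z$ forms $F_7$ with $u_1=u_2=u$
and $x_0=s_q$.\qedhere
\end{itemize}
\end{proof}

\begin{figure}[ht]
\centering\small
\begin{tikzpicture}[xscale=.9,yscale=.5]
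  \draw[gray] (0.5,0) -- (11.5,0);
  \foreach \pos/\lab in {2/p, 5/a, 6/b, 7/c, 10/q} {
    \draw[gray,dotted] (\pos,0) -- (\pos,3.4);
    \node[below] at (\pos,0) {$\lab\vphantom{b}$};
  }
  \draw[thick] (2,3) -- (10,3);
  \draw[thick,dashed] (1,3) -- (2,3) (10,3) -- (11,3);
  \node[above] at (4,3) {the vertices of $Y$};
  \draw[thick,|-|] (1,1) -- node[above left] {$x'$} (3,1);
  \draw[thick,|-|] (5,1) -- node[above] {$u$} (6,1);
  \draw[thick,|-|] (5.9,1.7) -- (7,1.7);
  \draw[thick,|-|] (9,1) -- node[above right] {$x$} (11,1);
\end{tikzpicture}
\caption{The last step, drawn with $x$ and $x'$ crossing. Only vertices of $Y$ leave
$[a,c]$.}
\label{fig:last}
\end{figure}

\begin{proof}[Proof that (i) implies (ii), concluded]
Take a tidy path, which exists by Claim~\ref{cl:tidy}, and take $x$ as above. The
intervals of the component of $H_{a-1}$ containing $u$ cover a segment $[a,c]$, where
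$c\ge b$; see Figure~\ref{fig:last}. Every vertex of $Y$ starts before $a$, so by
Claim~\ref{cl:connect} with $i=a-1$, this component does not contain $x$. Therefore
$c<\ell(x)\le q$, and every vertex that starts in $[a,c]$ also ends there. It follows that
$Q_c\cap Q_{c+1}=Y$.

If $c>b$, then nothing blocks $c$, and we reverse $Q_a,\dots,Q_c$ by
Claim~\ref{cl:reverse}. If $c=b$, we change nothing. In either case we obtain a feasible
path in which $u$ ends at $c$ and is buried by exactly the vertices of $Y$. This path is
optimal and its reverse is tidy, so Claims~\ref{cl:block} and~\ref{cl:connect} apply to it
with left and right exchanged. They provide a vertex $x'$ with $\ell(x')\le p\le r(x')<c$
that is either \emph{crossing}, meaning $\ell(x')<p$, or \emph{pinned} by some $v''\in Y$,
meaning $v''x'\in T$ and $\ell(x')=\ell(v'')=p$. Since $x'\notin Y$, it ends before $a$.
Thus $x'$, $u$, and $x$ are pairwise nonadjacent, and the reversal moved neither $x'$ nor
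$x$.

Suppose that $\ell(v)<p$. A vertex of $Y$ that starts at $p$ joins $u$ to $x$ in
$H_{p-1}$. By Claim~\ref{cl:connect}, the vertex $x$ is crossing, $q<r(v)$, and some
$y\in Y$ has $I(y)=[p,q]$. The mirror image of this argument shows that if $q<r(v)$, then
$x'$ is crossing and $\ell(v)<p$. So if $I(v)\ne[p,q]$, all these conclusions hold, and
the path $e_{p-1}\,x'\,y\,x\,s_{q+1}$ forms $F_6$ with $u$ and $v$.

Hence $I(v)=[p,q]$, and three cases remain.
\begin{itemize}
\item If $x$ and $x'$ are both crossing, the path $e_{p-1}\,x'\,v\,x\,s_{q+1}$ forms $F_5$
with $u$.
\item If they are pinned by $v'$ and $v''$, the thick edges $vu$, $v'x$, and $v''x'$ form
$F_{11}$.
\item Otherwise, by symmetry, $x$ is pinned by $v'$ and $x'$ is crossing. Then
$v_1u_1=vu$, $v_2u_2=v'x$, $x_1=e_{p-1}$, and $x_2=x'$ form $F_{10}$.
\end{itemize}
Each case contradicts the absence of patterns, and Lemma~\ref{lem:key} follows.
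\end{proof}

\end{document}
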